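\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\A}{\mathbf A}
\newcommand{\cb}{\mathbf c}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{An elementary count of rational points on toric varieties with general heights}
\author{Claude}
\date{Autonomous unpublished manuscript}
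\maketitle

\noindent{\small {\bf Abstract.}
We give a short real-variable proof of Essouabri's asymptotic formula for the rational points of a projective toric variety, counted by the height attached to an elliptic polynomial. The proof yields the full polynomial in $\log t$, the power saving and the explicit leading constant.}

\section{Introduction and description of the problem}

Manin's conjecture predicts that a suitable open subset of a projective variety with many rational points has about $Ct^a(\log t)^{b-1}$ points of height at most $t$. We consider tori embedded in $\PP^n$ by monomial equations. Let $\A=(a_{i,j})$ be an $l\times(n+1)$ integer matrix of rank $l$ whose rows have sum zero, and put
\[
U(\A)=\Big\{(x_1:\dots:x_{n+1})\in\PP^n(\Q)\ \Big|\ x_1\cdots x_{n+1}\ne0,\ \ \prod_j x_j^{a_{i,j}}=1\ \ (1\le i\le l)\Big\}.
\]
The toric variety $X(\A)$ defined by these equations has dimension $n-l$. We assume $l<n$, since otherwise $U(\A)$ is finite.

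Call $H:[0,\infty)^{n+1}\to[0,\infty)$ \emph{admissible} if it is homogeneous of degree $1$, nondecreasing in each variable, and positive away from the origin. A point with coprime integer coordinates $x_j$ then has height $H(|x_1|,\dots,|x_{n+1}|)$. We write $N_H(U(\A);t)$ for the number of points of $U(\A)$ of height at most $t$. The usual height $H_\infty=\max_jx_j$ is admissible. So is $H_P=P^{1/d}$, where $P$ is any generalized polynomial (nonnegative real exponents are allowed) which has positive coefficients, is homogeneous of degree $d>0$, and is \emph{elliptic}, meaning that its only zero in $[0,\infty)^{n+1}$ is the origin.

The main theorem of Essouabri \cite[Theorem 1]{Ess} states that
\begin{equation}\label{main}
N_H(U(\A);t)=t^{\iota}Q(\log t)+O(t^{\iota-\theta})\qquad(t\to\infty)
\end{equation}
for $H=H_P$, provided that a certain face $\F_0$ of a Newton polyhedron is compact. Here $\theta>0$, $Q$ is a polynomial of degree at most $\rho-1$, and $\iota,\rho$ are read off from the polyhedron. When $\dim\F_0=\dim X(\A)$, the theorem also gives the leading coefficient of $Q$. The proof rests on a continuation theorem for mixed zeta functions, obtained in a separate paper \cite{EssMixed} by an induction on multiple Mellin integrals, and it ends with a Tauberian theorem.

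The other methods we know that give a power saving for toric varieties in general also use several complex variables. Chambert-Loir and Tschinkel \cite{CLT}, refining the work of Batyrev and Tschinkel \cite{BT1,BT2}, combine the adelic Poisson formula with iterated residues. De la Bret\`eche \cite{Br1,Br2} uses a Tauberian theorem in several variables. Real-variable methods have given less. Salberger \cite{Sal} and Pieropan and Schindler \cite{PS} treat heights that are maxima of monomials, and save only a power of $\log t$. Blomer and Br\"udern \cite{BB} save a power of $t$, for regions defined by one inequality $y_1\cdots y_q\le t$. The recent counts by multi-heights \cite{Bon,TTT} apply to wider classes of spaces and give the leading term for the anticanonical height.

We prove \eqref{main} directly, for every admissible $H$. A convolution identity reduces the problem to counting integer vectors $(y_1,\dots,y_q)$ subject only to a height inequality. This count is made in three steps.
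\begin{enumerate}
\item Fix $Y$, and let each $y_i$ run over the integers below $Y$ and over the real numbers above $Y$. Since $H$ is monotone and homogeneous, this costs only a factor $1+O(1/Y)$ in $t$. No estimate for the boundary of the region is needed.
\item In logarithmic coordinates the new count is a sum of integrals over orthants. Each integral either is very small or is a primitive of integrals in fewer variables. Hence it is a polynomial in $\log t$, up to a small error.
\item Take for $Y$ a small power of $t$. The polynomials obtained for overlapping ranges of $t$ nearly agree, so they converge.
\end{enumerate}
There is no complex or Fourier analysis, no smoothing and no Tauberian theorem. We use only integration and basic facts on polyhedra. The continuation of the height zeta function \cite[Theorem 2]{Ess} becomes a corollary.

Several ingredients are borrowed, although we prove all that we use. The convolution identity (Lemma \ref{euler}) is the Euler product factorization of \cite[Proposition 1]{Ess}; see also \cite{BEL} and the M\"obius inversion in \cite{Sal}. Separating small and large variables is the basic idea of the hyperbola method \cite{BB}. The function $\tau$ of \S\ref{volumes} is the multivariate truncated power of spline theory, and \eqref{sweep} is an integrated form of its differentiation formula \cite{Dah,BHR}. Our contribution is to combine these ideas as in \S\ref{count}, which replaces all the analytic machinery above. The theorems are deduced in \S\ref{deduce}.

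\section{Notations and preliminaries}

\subsection{Notations}
\begin{enumerate}
\item We write $\N$, $\N_0$ and $\R_+$ for the positive integers, the nonnegative integers and the nonnegative reals. The letter $p$ is reserved for primes.
\item For a vector $x$ we put $|x|=\sum_j|x_j|$. The $e_j$ are the standard basis vectors, and $\one=(1,\dots,1)$ in any dimension.
\item Products, inequalities, $\exp$, $\log$, integer parts and the valuation $\ord_p$ apply to vectors coordinatewise, while $x^\nu=\prod_jx_j^{\nu_j}$. For a matrix $B$ and a positive vector $y$, the vector of monomials $\exp(B\log y)$ is written $y^B$.
\item Implied constants may depend on the fixed data, such as $\A$ and $H$. They never depend on the parameters $t,L,K,Y,k,p$.
\end{enumerate}
An admissible $H$ satisfies $x_j\le H(x)/H(e_j)$. By monotonicity and homogeneity it is continuous on $(0,\infty)^{n+1}$.

\subsection{The Newton polyhedron}\label{newton}
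Following \cite{Ess}, put
\[
T=\{\nu\in\N_0^{n+1}\mid \A\nu=0,\ \min_j\nu_j=0\},\qquad T^*=T\setminus\{0\},\qquad \E=\conv(T^*)+\R_+^{n+1}.
\]
The set $T^*$ is not empty: it contains $u-(\min_ju_j)\one$ for any integer vector $u\in\ker\A\setminus\R\one$. Like every subset of $\N_0^{n+1}$, it has finitely many minimal elements, so $\E$ is a polyhedron. The diagonal $\R_+\one$ meets the boundary of $\E$ in one point $\iota^{-1}\one$. Let $\F_0$ be the smallest face containing this point, which then lies in the relative interior of $\F_0$.

Fix a \emph{normalized polar vector} of $\F_0$, that is, a vector $\cb\in\R_+^{n+1}$ such that $\la\cb,\cdot\ra\ge1$ on $\E$, with equality exactly on $\F_0$. Evaluation at $\iota^{-1}\one$ shows that $|\cb|=\iota$, and that $|\cb'|\ge\iota$ whenever $\cb'\ge0$ and $\la\cb',\cdot\ra\ge1$ on $\E$. Thus $\iota$ is the number $\iota(\A)$ of \cite{Ess}.

The compactness of $\F_0$, which is a hypothesis in \cite{Ess}, always holds.

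\begin{lemma}\label{compact}
All coordinates of $\cb$ are positive. In particular $\F_0$ is compact.
\end{lemma}

\begin{proof}
Suppose $c_j=0$. Then $\F_0+\R_+e_j\subset\F_0$, so the relative interior point $\iota^{-1}\one$ stays in $\F_0$ when moved slightly in the direction $-e_j$. Hence $\iota^{-1}\one=x+z$ with $x\in\conv(T^*)$, $z\ge0$ and $z\ne0$. It follows that $\A z=0$ and $\la\cb,z\ra=0$. The rational cone
\[
\{z\ge0\mid \A z=0,\ z_i=0\text{ whenever }c_i>0\}
\]
is therefore nonzero, and contains an integer vector $\nu\neq0$. As $\cb\neq0$, we have $\nu\in T^*$. But $\la\cb,\nu\ra=0$, a contradiction.
\end{proof}

So $\F_0$ is the convex hull of the finite set $I=\F_0\cap T^*$. Put $q=\#I$, and let $B$ be the $(n+1)\times q$ matrix whose columns are the elements of $I$. A relative interior point of $\conv(I)$ is a combination of all the elements of $I$ with positive coefficients. Therefore
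\begin{equation}\label{duality}
B^{\mathsf T}\cb=\one,\qquad Bw=\one\quad\text{for some }w\in(0,\infty)^q.
\end{equation}
Since $\dim\F_0=\rank B-1$, the invariant $\rho=\rho(\A)$ of \cite{Ess} is
\[
\rho:=q-\dim\F_0=1+\dim\ker B.
\]
The space $W=B\R^q$ is contained in $\ker\A$, with equality exactly when $\dim\F_0=n-l$. Note also that $|u|\le|Bu|$ for $u\in\R_+^q$.

\subsection{Two volume constants}\label{volumes}

\subsubsection{First constant: the archimedean density}
Choose Haar measures on $\ker B$ and on $W\cong\R^q/\ker B$ whose product is Lebesgue measure on $\R^q$, and denote the second by $\mathrm dx$. For $x\in W$ let $\tau(x)$ be the volume of the fibre $\{u\in\R_+^q\mid Bu=x\}$. The function $\tau$ is homogeneous of degree $\rho-1$, and $\tau(x)\ll(1+|x|)^{\rho-1}$. The polytope
\[
\Pi=\{u\in\R_+^q\mid Bu=\one\}
\]
contains the positive vector $w$. So it has dimension $\rho-1$, and $\tau(\one)>0$.

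Moreover $\tau$ is continuous at $\one$. Indeed, $\tau(x+Bu)\ge\tau(x)$ for $u\ge0$. Hence $\tau$ lies between $(1-\eps)^{\rho-1}\tau(\one)$ and $(1+\eps)^{\rho-1}\tau(\one)$ on the set $\{Bu\mid(1-\eps)w\le u\le(1+\eps)w\}$, which is a neighbourhood of $\one$ in $W$.

Define a function $\phi$ on $\R^{n+1}$ and a constant $\Omega(H)$ by
\[
\phi(x)=\begin{cases}e^{\la\cb,x\ra}&\text{if }H(e^x)\le1,\\0&\text{otherwise,}\end{cases}
\qquad\qquad \Omega(H)=\tau(\one)\int_W\phi(x)\dd x.
\]
On the support of $\phi$ every coordinate is bounded above, so
\begin{equation}\label{decay}
\phi(x)\ll e^{-\delta|x|}\qquad\text{for }0<\delta\le\min_jc_j.
\end{equation}
Also $\phi$ is positive near $-s\one\in W$ for large $s$. Thus $0<\Omega(H)<\infty$.

\subsubsection{Second constant: the Sargos constant}\label{sargosdef}
We need this constant only to put the answer in the form given in \cite{Ess}, and we take its definition from \cite[\S2.3.1]{Ess}. Let $R$ be a generalized polynomial with positive coefficients that depends on each of $q$ variables. Let $\sigma_0^{-1}\one$ be the point where the diagonal meets the boundary of $\conv(\supp R)-\R_+^q$. Let $G_0$ be the smallest face containing this point, $\rho_0$ its codimension, and $R_{G_0}$ the sum of the terms of $R$ with exponent in $G_0$. Write the equations of the facets containing $G_0$ as $\la\lambda_i,\cdot\ra=1$, for $1\le i\le N$. Order the variables so that $e_1,\dots,e_{\rho_0}$ span a complement to the direction of $G_0$, and put $\Lambda=\conv\{0,\lambda_1,\dots,\lambda_N,e_{\rho_0+1},\dots,e_q\}$. When $G_0$ is compact, as it will be here, the Sargos constant is
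\[
A_0(R)=q!\,\Vol(\Lambda)\int_{\R_+^{q-\rho_0}}R_{G_0}(\one,\xi)^{-\sigma_0}\dd\xi .
\]
The constant written $A_0(I^*(\A);\one;\mathbf b)$ in \cite{Ess} is, by definition,\footnote{The sum defining $I^*(\A)$ in \cite[\S3]{Ess} is to be taken over all $n+1$ coordinates, in accordance with \cite[\S2.3.3]{Ess}.} $A_0(R)$ for $R(y)=P(y^B)$. We denote it by $A_0(\A;P)$.

\section{Statements of main results}

Put
\begin{align*}
c(\A)&=\frac12\,\#\Big\{\epsilon\in\{\pm1\}^{n+1}\ \Big|\ \prod_j\epsilon_j^{a_{i,j}}=1\ \ (1\le i\le l)\Big\},\\
\mathfrak S(\A)&=\prod_p\Big[\Big(1-\frac1p\Big)^{q}\sum_{\nu\in T}p^{-\la\cb,\nu\ra}\Big].
\end{align*}

\begin{theorem}\label{thm1}
Let $H$ be admissible. There are $\theta>0$ and a polynomial $Q$ of degree exactly $\rho-1$ such that
\[
N_H(U(\A);t)=t^\iota Q(\log t)+O(t^{\iota-\theta})\qquad(t\to\infty).
\]
In particular, if $C(\A;H)>0$ denotes the leading coefficient of $Q$, then
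\[
N_H(U(\A);t)=C(\A;H)\,t^\iota(\log t)^{\rho-1}\big(1+O(1/\log t)\big).
\]
If $\dim\F_0=n-l$, then $C(\A;H)=c(\A)\,\Omega(H)\,\mathfrak S(\A)$. For $H=H_P$ this equals
\[
\frac{c(\A)\,d^{\rho}\,A_0(\A;P)}{\iota\,(\rho-1)!}\ \mathfrak S(\A).
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $H$ be admissible. The series $Z(s)=\sum_{x\in U(\A)}H(x)^{-s}$ converges for $\Re s>\iota$ and continues meromorphically to $\Re s>\iota-\theta$. Its only pole there is $s=\iota$, where
\[
Z(s)\sim\iota\,(\rho-1)!\,C(\A;H)\,(s-\iota)^{-\rho}.
\]
Away from the pole, $Z(s)\ll1+|\Im s|$ in every closed vertical strip of this half-plane.
\end{theorem}

\begin{remark}
For $H=H_P$ these statements contain Theorems 1 and 2 of \cite{Ess}. The formula for $C(\A;H)$ holds for each choice of $\cb$, so it does not depend on that choice.
\end{remark}

\begin{remark}
In \cite{Ess} the equality $\deg Q=\rho-1$ is proved under the condition $\dim\F_0=n-l$. This condition fails, for example, for $\PP^1\times\PP^1$ embedded by $\mathcal O(1,2)$, where $\F_0$ is a segment. For smooth toric varieties the exact order of growth with respect to a general polarization is due to Batyrev and Tschinkel \cite{BT2}.
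\end{remark}

\section{Proofs}

\subsection{A lattice point problem}\label{count}

The following proposition contains all the analysis.

\begin{proposition}\label{prop}
Let $h:\N^{n+1}\to\R$ satisfy, for some $\delta>0$,
\begin{equation}\label{hsum}
\sum_a|h(a)|\,a^{-\cb}(a_1\cdots a_{n+1})^\delta<\infty,
\end{equation}
and put
\[
M(t)=\sum_ah(a)\,\#\{y\in\N^q\mid H(ay^B)\le t\}.
\]
Then $M(t)=t^\iota Q(\log t)+O(t^{\iota-\theta})$ for some $\theta>0$ and some polynomial $Q$ of degree at most $\rho-1$. The coefficient of degree $\rho-1$ in $Q$ is
\begin{equation}\label{lead}
\tau(\one)\sum_ah(a)\,a^{-\cb}\int_W\phi(x+\log a)\dd x.
\end{equation}
\end{proposition}

We begin with its continuous analogue. For $J\subset\{1,\dots,q\}$ let $\R_+^J$ be the set of $u\in\R_+^q$ supported in $J$. It carries Lebesgue measure of dimension $\#J$, which is a unit mass if $J=\emptyset$.

\begin{lemma}\label{orthant}
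Given $\delta>0$, there is $\eta>0$ with the following property. If $\psi$ is a Borel function on $\R^{n+1}$ with $|\psi(x)|\le Ke^{-\delta|x|}$, then for every $J$
\[
V_J(L):=\int_{\R_+^J}\psi(Bu-L\one)\dd u=\Phi_J(L)+O(Ke^{-\eta L})\qquad(L\ge0),
\]
where $\Phi_J$ is a polynomial of degree at most $\rho-1$, and the implied constant depends only on $B$ and $\delta$. The coefficient of $L^{\rho-1}$ in $\Phi_J$ is $\tau(\one)\int_W\psi$ if $J=\{1,\dots,q\}$, and $0$ otherwise.
\end{lemma}

\begin{proof}
Consider the face $\Pi_J=\Pi\cap\R_+^J$ of $\Pi$. We prove the estimate by induction on $\#J$, with $\Phi_J=0$ if $\Pi_J$ is empty and $\deg\Phi_J\le\dim\Pi_J$ otherwise.

Suppose that $\Pi_J$ is empty, as it is for $J=\emptyset$. Then $Bu-L\one$ vanishes on $\R_+^J\times\R_+$ only at the origin. By homogeneity $|Bu-L\one|\gg|u|+L$ on this cone, and so $V_J(L)\ll Ke^{-\eta L}$ for some $\eta>0$.

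Otherwise pick $v\in\Pi_J$. Move a point $u\in\R_+^J$ in the direction $-v$ until it is about to leave the orthant. Outside a null set, this writes $u$ uniquely as $u'+sv$ with $s\ge0$ and $u'\in\R_+^{J\setminus\{i\}}$, for an index $i$ with $v_i>0$. The Jacobian is $v_i$. Since $Bv=\one$, we obtain
\begin{equation}\label{sweep}
V_J(L)=\sum_{i:\,v_i>0}v_i\int_{-\infty}^LV_{J\setminus\{i\}}(s)\dd s .
\end{equation}
The integrals converge absolutely because $|Bu|\ge|u|$. Each face $\Pi_{J\setminus\{i\}}$ that occurs here misses $v$, so it is empty or has smaller dimension than $\Pi_J$. On $[0,\infty)$, taking a primitive raises the degree of a polynomial by one, and turns an error $O(Ke^{-\eta s})$ into a constant plus $O(Ke^{-\eta L})$. This completes the induction.

If $J\ne\{1,\dots,q\}$, the face $\Pi_J$ misses $w$, so $\Phi_J$ has no term of degree $\dim\Pi=\rho-1$. If $J=\{1,\dots,q\}$, integration along the fibres of $B$ and dominated convergence give
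\[
\frac{V_J(L)}{L^{\rho-1}}=\int_W\psi(x)\,\tau\Big(\one+\frac xL\Big)\dd x\longrightarrow\tau(\one)\int_W\psi(x)\dd x\qquad(L\to\infty).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
By linearity we may assume $h\ge0$. We may also assume $\delta\le\min_jc_j$. By \eqref{decay} and \eqref{hsum},
\[
\psi(x):=\sum_ah(a)\,a^{-\cb}\phi(x+\log a)\ll e^{-\delta|x|}.
\]
Since $B^{\mathsf T}\cb=\one$ and $|\cb|=\iota$, the definition of $\phi$ gives, for real $y\ge\one$,
\begin{equation}\label{identity}
e^{-\iota L}\sum_{a:\ H(ay^B)\le e^L}h(a)=\frac{\psi(B\log y-L\one)}{y_1\cdots y_q}.
\end{equation}
Let $F(L)=e^{-\iota L}M(e^L)$, which is the sum of \eqref{identity} over $y\in\N^q$. Only terms with all $y_i\ll e^L$ contribute, and $\psi$ is bounded. So $F(L)\ll L^q$ for $L\ge1$.

\medskip\noindent
\emph{Step 1: making the large variables continuous.}
For $Y\in\N$, let $\mu_Y$ be counting measure on $\{1,\dots,Y-1\}$ plus Lebesgue measure on $[Y,\infty)$. Let $F_Y(L)$ be the integral of \eqref{identity} with respect to $\mu_Y^{\otimes q}$. The map $y\mapsto\lfloor y\rfloor$ sends $\mu_Y^{\otimes q}$ to counting measure on $\N^q$, and $\lfloor y\rfloor\le y\le e^{1/Y}\lfloor y\rfloor$ on the support of $\mu_Y^{\otimes q}$. If $D$ is the sum of the entries of $B$, it follows that
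\[
H(a\lfloor y\rfloor^B)\le H(ay^B)\le e^{D/Y}H(a\lfloor y\rfloor^B).
\]
The left side of \eqref{identity} now shows that
\begin{equation}\label{sandwich}
0\le F_Y(L)\le F(L)\le e^{\iota D/Y}F_Y(L+D/Y).
\end{equation}

\medskip\noindent
\emph{Step 2: evaluating $F_Y$.}
Split the integral according to the vector $z\in\{1,\dots,Y\}^q$ given by $z_i=\min(y_i,Y)$. Put $J(z)=\{i\mid z_i=Y\}$ and substitute $y=ze^u$ with $u\in\R_+^{J(z)}$. The right side of \eqref{identity} gives
\[
F_Y(L)=\sum_z\Big(\prod_{i\notin J(z)}\frac1{z_i}\Big)\int_{\R_+^{J(z)}}\psi(B\log z+Bu-L\one)\dd u .
\]
There are $Y^q$ terms. Lemma \ref{orthant} applies to each translate $\psi(B\log z+\cdot)$, with $K\ll Y^{\delta D}$. Hence
\begin{equation}\label{FY}
F_Y(L)=Q_Y(L)+O(Y^{q+\delta D}e^{-\eta L})\qquad(L\ge0),
\end{equation}
where $Q_Y$ is a polynomial of degree at most $\rho-1$. Only $z=Y\one$ contributes to its coefficient of degree $\rho-1$. As $B\log z\in W$, that coefficient is $\tau(\one)\int_W\psi$. So it equals \eqref{lead} for every $Y$.

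\medskip\noindent
\emph{Step 3: letting $Y$ grow.}
All norms on the polynomials of degree at most $q$ are equivalent. So if such a polynomial in $L$ is $O(K)$ on $[k+1,k+2]$, where $k\in\N$, then its coefficients in powers of $L-k$ are $O(K)$. Consequently its derivative is $O(K)$ on $[k,k+3]$, and its coefficients in powers of $L$ are $O(k^qK)$.

Put $\eps=\eta/(q+\delta D+1)$. For a large integer $k$, take $Y=\lceil e^{\eps k}\rceil\ge D$ and write $Q^{(k)}=Q_Y$. On $[k,k+3]$ the error in \eqref{FY} is $O(1/Y)$, and $0\le F_Y\le F\ll k^q$. So $Q^{(k)}$ and its derivative are $O(k^q)$ there. Inserting \eqref{FY} on both sides of \eqref{sandwich}, we get
\begin{equation}\label{local}
F(L)=Q^{(k)}(L)+O(k^qe^{-\eps k})\qquad(k\le L\le k+2).
\end{equation}
Comparing \eqref{local} for $k$ and $k+1$ on $[k+1,k+2]$ shows that $Q^{(k+1)}-Q^{(k)}$ has coefficients $O(k^{2q}e^{-\eps k})$. Therefore $Q^{(k)}$ converges to a polynomial $Q$, and $Q-Q^{(k)}$ also has coefficients $O(k^{2q}e^{-\eps k})$. By Step 2, $Q$ has degree at most $\rho-1$ and its coefficient of that degree is \eqref{lead}. Finally, \eqref{local} with $k=\lfloor L\rfloor$ gives
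\[
F(L)=Q(L)+O(L^{3q}e^{-\eps L}).
\]
This proves the proposition with $\theta=\eps/2$.
\end{proof}

\subsection{Proofs of main results}\label{deduce}

For $I\subset S\subset T^*$, let $f_S$ be the indicator function of the set of $m\in\N^{n+1}$ such that $\ord_p(m)\in S\cup\{0\}$ for all $p$.

\begin{lemma}\label{euler}
There is a function $h$ satisfying \eqref{hsum} for some $\delta>0$ such that
\[
f_S(m)=\sum_{\substack{a\in\N^{n+1},\ y\in\N^q\\ ay^B=m}}h(a).
\]
Moreover $\log a$ lies in the real span of $S$ whenever $h(a)\ne0$, and
\[
\sum_ah(a)\,a^{-\cb}=\mathfrak S_S:=\prod_p\Big[\Big(1-\frac1p\Big)^q\Big(1+\sum_{\nu\in S}p^{-\la\cb,\nu\ra}\Big)\Big]>0.
\]
\end{lemma}

\begin{proof}
Put $h(a)=\prod_pr(\ord_p(a))$, where $r$ is defined by the formal identity
\[
\sum_{\nu\in\N_0^{n+1}}r(\nu)X^\nu=\Big(1+\sum_{\nu\in S}X^\nu\Big)\prod_{\beta\in I}(1-X^\beta).
\]
Dividing by $\prod_\beta(1-X^\beta)$ and expanding the geometric series gives the formula for $f_S$, one prime at a time. The function $r$ is supported in the span of $S$, and $\log a=\sum_p\ord_p(a)\log p$. This gives the second assertion.

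Clearly $r(0)=1$ and $|r|\le2^q$. Give $X^\nu$ the weight $\la\cb,\nu\ra$. The elements of $S$ have weight at least $1$, with equality exactly on $I$, so the terms of weight $1$ cancel. Since $\cb$ is positive, only finitely many monomials have weight at most $2$. Hence there is $\kappa>1$ such that every $\nu\ne0$ with $r(\nu)\ne0$ has weight at least $\kappa$. For a fixed $\sigma\in(1/\kappa,1)$ we get
\[
\sum_{\nu\ne0}|r(\nu)|\,p^{-\sigma\la\cb,\nu\ra}\le\Big(\frac2p\Big)^{\sigma\kappa}\sum_{\nu\in\N_0^{n+1}}2^{q-\sigma\la\cb,\nu\ra}\ll p^{-\sigma\kappa}.
\]
So $\sum_a|h(a)|a^{-\sigma\cb}$ converges, which gives \eqref{hsum} with $\delta=(1-\sigma)\min_jc_j$. The Euler product of $\sum_ah(a)a^{-\cb}$ is $\mathfrak S_S$. It converges absolutely and its factors are positive, so it is positive.
\end{proof}

The last lemma is a change of variables.

\begin{lemma}\label{sargos}
We have $\displaystyle\Omega(H_P)=\frac{d^\rho A_0(\A;P)}{\iota\,(\rho-1)!}$.
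\end{lemma}

\begin{proof}
We first find the data of \S\ref{sargosdef} for $R(y)=P(y^B)$. Being elliptic, $P$ contains every $X_j^d$. So $\conv(\supp P)$ is the simplex $\Sigma=\{\gamma\in\R_+^{n+1}\mid|\gamma|=d\}$, and $\conv(\supp R)$ is $G=B^{\mathsf T}\Sigma$. A linear form $\la u,\cdot\ra$ is bounded above on $G-\R_+^q$ exactly when $u\ge0$. It is constant on $G$ exactly when $Bu=s\one$ for some $s$, and its value is then $sd$. The vectors $u$ with this last property form the space $E=\ker B\oplus\R w$.

Taking $u=w$ shows that $G$ is a face of $G-\R_+^q$. Its relative interior contains $B^{\mathsf T}(d\cb/\iota)=(d/\iota)\one$. Hence $G_0=G$ is compact, $R_{G_0}=R$, $\sigma_0=\iota/d$ and $\rho_0=\dim E=\rho$. The cone of outer normals along $G$ is $E\cap\R_+^q$, so the $\lambda_i$ are the vertices of $d^{-1}\Pi$. By taking orthogonal complements, the condition on the order of the variables becomes $\R^q=E\oplus(\{0\}^\rho\times\R^{q-\rho})$.

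Every $x\in W$ is therefore uniquely of the form $x=s\one+B(0,z)$ with $s\in\R$ and $z\in\R^{q-\rho}$. The measure $\tau(\one)\dd x$ does not depend on the choice of $\mathrm dx$, so we may take $\mathrm dx=\mathrm ds\dd z$. The fibre of $\Lambda$ over $x$ is $s\Pi+(0,z)$ if $s\ge0$, $z\ge0$ and $sd+|z|\le1$, and is empty otherwise. Thus
\[
\Vol(\Lambda)=\tau(\one)\int_0^{1/d}s^{\rho-1}\frac{(1-sd)^{q-\rho}}{(q-\rho)!}\dd s=\frac{\tau(\one)\,(\rho-1)!}{d^\rho\,q!}.
\]
In the same coordinates, $\la\cb,x\ra=\iota s+\sum_iz_i$ and $H_P(e^x)=e^sR(\one,e^z)^{1/d}$. Integrating over $s$ and putting $\xi=e^z$, we find
\[
\Omega(H_P)=\frac{\tau(\one)}{\iota}\int_{\R_+^{q-\rho}}R(\one,\xi)^{-\iota/d}\dd\xi .
\]
The lemma follows from these two formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
A vector $m\in\N^{n+1}$ has coprime coordinates and satisfies the equations of $U(\A)$ exactly when $\ord_p(m)\in T$ for all $p$. Each such $m$ accounts for $c(\A)$ points of $U(\A)$, through the choices of signs. Hence
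\[
N_H(U(\A);t)=c(\A)\sum_{H(m)\le t}f_{T^*}(m).
\]
By Lemma \ref{euler} and Proposition \ref{prop}, for $I\subset S\subset T^*$ we have
\[
\sum_{H(m)\le t}f_S(m)=t^\iota Q_S(\log t)+O(t^{\iota-\theta}),\qquad\deg Q_S\le\rho-1.
\]
Let $C_S$ be the coefficient of degree $\rho-1$ in $Q_S$. If $S\subset W$, then $\log a\in W$ in every nonzero term of \eqref{lead}. Translation invariance then gives $C_S=\Omega(H)\,\mathfrak S_S>0$.

This always applies to $S=I$. Since $f_{T^*}\ge f_I$, we get $C_{T^*}\ge C_I>0$. So $Q=c(\A)Q_{T^*}$ has degree exactly $\rho-1$.

If $\dim\F_0=n-l$, then $T^*\subset\ker\A=W$, and so $C_{T^*}=\Omega(H)\,\mathfrak S(\A)$. Lemma \ref{sargos} gives the formula for $H=H_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $Q(L)=\sum_j\alpha_jL^j$. The counting function vanishes for $t<H(\one)$. So for $\Re s>\iota$, partial summation and Theorem \ref{thm1} give
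\[
Z(s)=s\int_0^\infty N_H(U(\A);t)\,t^{-s-1}\dd t=s\sum_{j=0}^{\rho-1}\frac{j!\,\alpha_j}{(s-\iota)^{j+1}}+sZ_1(s).
\]
Here $Z_1(s)$ is the integral over $t\le1$ plus the integral of the error term over $t\ge1$. It is holomorphic for $\Re s>\iota-\theta$ and bounded in every closed vertical strip of this half-plane. All the assertions follow.
\end{proof}

\begin{remark}
The same argument applies to the uniform multiplicative functions of \cite[\S4.1]{Ess}. These satisfy $f(p^{\nu_1},\dots,p^{\nu_{n+1}})=g(\nu)\in\N_0$ with $g$ of polynomial growth, and the smallest face of their Newton polyhedron that meets the diagonal is assumed compact. One lists each lattice point $\beta$ of that face $g(\beta)$ times among the columns of $B$. In Lemma \ref{euler} the coefficients $r(\nu)$ then grow at most polynomially, which does not affect the estimate.
\end{remark}

\end{document}
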